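\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\q}{\quad}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\skn}{\par\smallskip\noindent}
\newcommand{\al}{\alpha}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gr}{{\rm Gr}}
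\newcommand{\ord}{{\rm ord}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\begin{document}
\title{Equality of Hodge ideals and microlocal $V$-filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} By theorems of Saito and Musta\c{t}\u{a}--Popa, the Hodge ideals of a multiple $\al D$ of a reduced divisor agree with the microlocal $V$-filtration modulo the ideal of $D$. For arbitrary singularities we determine when the modulus can be dropped at all levels, and we prove that otherwise it can be dropped at only finitely many levels. It can be dropped at all levels and for all $\al$ exactly when the characteristic cycle of the nearby cycles has the least possible multiplicities. For isolated singularities we get a complete list, which for $\al=1$ consists of the ordinary double points and the ordinary multiple points of plane curves.
\end{abstract}
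\maketitle
\centerline{\bf Introduction}
\bsn
Let $X$ be a smooth connected complex variety of dimension $n$, let $D\subset X$ be a singular reduced divisor, and let $\al\in(0,1]\cap\Q$. We write $I_p(\al D)$ for the {\it Hodge ideals} \cite{MP1,MP2}, and $\Vt$ for the {\it microlocal $V$-filtration} on $\OO_X$, whose members are also called higher multiplier ideals \cite{SY}. The main theorem of Saito \cite{Sa3} for $\al=1$, extended to all $\al$ in \cite{MP3}, is the congruence
$$I_p(\al D)=\Vt^{p+\al}\OO_X\mod\I_D\q\q(p\ges 0).
\leqno(1)$$
Our subject is the stronger assertion
$$I_p(\al D)=\Vt^{p+\al}\OO_X.
\leqno(2)_p$$
For $\al=1$ it is shown in \cite[2.4]{Sa3} that this holds for every $p$ at an ordinary double point, and fails for $p=2$ at the cone over the Fermat cubic curve.
\sk
Two later results are closest to ours. Davis and Yang \cite[Theorem 1.3]{DY} put the two ideals into a flat family over $\PP^1$. By \cite[Corollary 1.4]{DY}, $(2)_p$ is equivalent to {\it left continuity}, that is, to $I_p(\al'D)=I_p(\al D)$ for $0<\al-\al'\ll 1$. This leaves open which divisors have the property. For {\it weighted homogeneous isolated} singularities, Zhang \cite[Theorem 1.1]{Zh2} has proved his conjecture from \cite{Zh1} that $(2)_{p+1}$ holds if and only if $\Vt^{p+\al}\OO_X$ is a power of the maximal ideal. That criterion is false for general isolated singularities, see (4.3) below.
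\sk
We make no assumption on the singularities. Let $f$ be a local equation of $D$, with partial derivatives $f_i,f_{ij}$, and put $\J:=(f,f_1,\dots,f_n)$. For an irreducible closed $Z\subset D$, let $d_Z$ be the multiplicity of $D$ at the generic point of $Z$, and let $\I_Z^{(m)}$ be the $m$th symbolic power of its ideal (which is $\OO_X$ for $m\les 0$). With $\alt_D$ the minimal exponent, put
$$g:=n-\lceil\alt_D+\al\rceil.$$
Thus $g\les n-1$, and $g\les n-2$ if $\al=1$.
\msn
{\bf Theorem~1.} {\it The following conditions are equivalent.
\skn
{\rm(a)} The equality $(2)_p$ holds for all $p\ges 0$.
\skn
{\rm(b)} It holds for infinitely many $p$.
\skn
{\rm(c)} Both $(2)_{p-1}$ and $(2)_p$ hold for some $p\ges g+2$.
\skn
{\rm(d)} The ideal $I_p(\al D)$ is left continuous at $\al$ for some $p\ges g+2$.
\skn
{\rm(e)} There are finitely many irreducible closed $Z\subset{\rm Sing}\,D$ and integers $e_Z$ with
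$$\Vt^{p+\al}\OO_X=\bigcap_Z\I_Z^{(p(d_Z-1)+e_Z)}\q\q(\forall\,p\ges 0).$$
{\rm(f)} The functions $ff_{ij}$ are integral over $\J^2$, and the annihilator of $\Gr^F\bigl(\OO_X(*D)f^{-\al}\bigr)$ in $\Gr^F\D_X$ is a radical ideal, where $F$ is the Hodge filtration.}
\ms
The proof is in Section~2. It uses \cite[Corollary 1.4]{DY} only in the direction that is immediate from the flat family, namely that left continuity implies $(2)_p$. Combining the other direction with condition (d), we get the following. No other result of this paper depends on that direction.
\msn
{\bf Corollary~1.} {\it Either $(2)_p$ holds for all $p\ges 0$, or it fails for all $p\ges g+2$. In particular, for $\al=1$ the single level $p=n$ decides between the two cases.}
\ms
When $\al$ is allowed to vary, the answer is topological. Write the characteristic cycle of the nearby cycles $\psi_f\C_X[n-1]$ as $\sum_Zm_Z[T_Z^*X]$ with all $m_Z>0$. It does not depend on $f$, and $m_Z\ges d_Z$, see (3.1).
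\msn
{\bf Theorem~2.} {\it The equality $(2)_p$ holds for all $p\ges 0$ and all $\al\in(0,1]\cap\Q$ if and only if $m_Z=d_Z$ for every $Z$ occurring in this cycle.}
\ms
The condition says that, in a normal slice to $Z$, the generic polar curve is smooth and its tangent is not in the tangent cone of $D$. For isolated singularities we can treat each $\al$ separately. Such a singularity is called {\it ordinary} if its projectivized tangent cone is smooth.
\msn
{\bf Theorem~3.} {\it Assume that $D$ has only one singular point, of multiplicity $d$. The conditions of Theorem~$1$ hold if and only if the singularity is ordinary and we are in one of the cases
\skn
{\rm(i)} $d=2$,
\skn
{\rm(ii)} $n=2$, and $\al\les\frac1d$ or $\al>1-\frac1d$,
\skn
{\rm(iii)} $n=d=3$, and $\frac13<\al\les\frac23$.}
\ms
Non-isolated examples are more plentiful. Condition (f) gives the following, see (4.2).
\msn
{\bf Corollary~2.} {\it For any reduced hyperplane arrangement $D$, we have $I_p(D)=\Vt^{p+1}\OO_X$ for all $p\ges 0$.}
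\ms
When the conditions of Theorem~1 fail, we do not determine for which of the levels $p<g+2$ the equality holds, see (4.3).
\sk
Section~1 describes $\Vt$ by lattices along the divisors of the blow-up of $\J$. Theorems~1 and 2 are proved in Sections~2 and 3. Section~4 treats isolated singularities and examples.
\bs\bs
\vbox{\centerline{\bf 1. Microlocal $V$-filtration and the Jacobian blow-up}
\bsn
In this section we reduce the study of $\Vt$ to finitely many local rings of dimension one.}
\msn
{\bf 1.1.~Two filtrations.} We work on an affine open set with \'etale coordinates $x_i$, on which $D=\{f=0\}$. Put $y_i:=f_i/f$. We identify $\OO_X(*D)f^{-\al}$ with $M:=\OO_X(*D)$, on which $\dd_i$ then acts by $\nabla_i:=\dd_i-\al y_i$. Its Hodge filtration is $F_p=f^{-p}I_p(\al D)$.
\sk
The direct image of $\OO_X(*D)$ by the graph embedding is $M[s]f^s$, where
$$\dd_i(mf^s)=(\dd_im+sy_im)f^s,\q\q t\bigl(m(s)f^s\bigr)=m(s+1)f^{s+1}.$$
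Let $V$ be its Kashiwara--Malgrange filtration, so that $s+\gamma$ is nilpotent on $\Gr_V^{\gamma}$. Put
$$N_p:=\{u\in V^{\al}\mid\deg_su\les p\},$$
and let $\Ft_p\subset M$ be the module of the coefficients of $s^pf^s$ in the elements of $N_p$. We have $V^{\al}\subset\OO_X[\dd_t]f^s$, and $\dd_t^jf^s=(-1)^js(s-1)\cdots(s-j+1)f^{s-j}$. So the definition of $\Vt$ in \cite[1.3]{Sa3} gives
$$\Ft_p=f^{-p}\,\Vt^{p+\al}\OO_X\q\q(p\ges 0),$$
and $(2)_p$ means $F_p=\Ft_p$. Note that $\Ft_p+\sum_iy_i\Ft_p\subset\Ft_{p+1}$, and $f^{s+1}\in N_0$.
\sk
We use three known results.
\skn
(H1) Evaluation at $s=-\al$ gives $N_p/(s+\al)N_{p-1}\cong F_p$, see \cite[Theorem A]{MP3}, \cite[Corollary 1.2]{DY}.
\skn
(H2) $\Gr^FM$ is a Cohen--Macaulay $\Gr^F\D_X$-module, see \cite[Lemme 5.1.13]{Sa1}. (Here $(M,F)$ is a direct factor of the filtered $\D$-module of a mixed Hodge module, see \cite{MP2}.)
\skn
(H3) $F_{p+1}=F_p+\sum_i\nabla_iF_p$ for $p\ges g$, see \cite[Theorem E]{MP4}.
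\sk
From (H1) we get
$$\Gr_p^FM\cong N_p/(N_{p-1}+sN_{p-1})\cong\Ft_p/\Ft_{p-1},
\leqno(1.1.1)$$
where the symbol of $\dd_i$ acts on the last term by $y_i$. With (H3) this gives, for $p\ges g$,
$$N_{p+1}=N_p+sN_p+\sum_i\dd_iN_p,\q\q\Ft_{p+1}=\Ft_p+\sum_iy_i\Ft_p.
\leqno(1.1.2)$$
\msn
{\bf 1.2.~Jacobian valuations.} In this subsection $f$ need not be reduced. Let $Y\subset X\times\PP^n$ be the blow-up of $\J$. By a {\it Jacobian valuation} we mean a normalized divisorial valuation $v$ with $v(f)>0$ whose center $\eta$ on $Y$ has codimension one. These are the Rees valuations of $\J$ and the orders along the components of $\{f=0\}$. Those with center $\eta$ correspond to the maximal ideals of the normalization of $\OO_{\eta}:=\OO_{Y,\eta}$.
\sk
Let $Z$ be the center of $v$ on $X$, and $c$ its codimension. Near a general point of $Z$, choose coordinates with $Z=\{x_1=\dots=x_c=0\}$. Realize $v$ by a prime divisor $E$ on a smooth model. Since $\ddd f/f$ has a pole along $E$, we have $v(f)>\min_iv(f_i)$. So $\eta$ lies in $X\times\PP^{n-1}=\PP T^*X$. If $v(f_j)$ is minimal, the form $\sum_i(f_i/f_j)\ddd x_i=(f/f_j)\,\ddd f/f$ restricts to zero on $E$. Hence $\eta$ lies in $\PP T_Z^*X$, and for dimension reasons it is the generic point. We may therefore take $j=1$. Put
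$$\rho:=f/f_1,\q\q\xi_i:=f_i/f_1,\q\q\zeta_i:=\dd_i-\xi_i\dd_1.$$
Then $\rho,\xi_i\in\OO_{\eta}$, and the residue field of $\eta$ is $\kappa(\eta)=k(\xi_2,\dots,\xi_c)$ with $k:=\C(Z)$. The vector fields $\zeta_i$ annihilate $f$, and
$$\rho\,\zeta_i(\xi_j)=ff_1^{-2}\,(f_{ij}-\xi_if_{1j}-\xi_jf_{1i}+\xi_i\xi_jf_{11}).
\leqno(1.2.1)$$
The first part of the next lemma is a form of Teissier's transversality of polar curves \cite{Te}.
\msn
{\bf Lemma.} {\it {\rm(i)} We have $v(\rho)=v(\I_Z)$.
\skn
{\rm(ii)} If $v(\rho\,\zeta_i(\xi_j))\ges 0$ for all $i,j\ges 2$, then $v=\ord_Z$. This is the case if the $ff_{ij}$ are integral over $\J^2$.}
\msn
{\it Proof.} Call a derivation $\vartheta$ of $\C(X)$ {\it logarithmic} if it pairs regularly with $\Omega^1(\log E)$ at the generic point of $E$. Then $v(\vartheta a)\ges v(a)$ for all $a$. Let $\varpi$ be a local equation of $E$. The functions $\varpi,\xi_2,\dots,\xi_c,x_{c+1},\dots,x_n$ are coordinates at a general point of $E$. In these coordinates put $\theta:=\varpi\dd/\dd\varpi$ and $\theta_j:=\dd/\dd\xi_j$. These are logarithmic, and $\theta a/a$ has residue $v(a)$ for any $a\ne0$.
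\sk
Put $\lambda:=\sum_{i\les c}\xi_ix_i$. Pairing $\rho\,\ddd f/f=\sum_i\xi_i\ddd x_i$ with $\theta$ and $\theta_j$, we get
$$\rho\,\theta f/f=\theta\lambda,\q\q\rho\,\theta_jf/f=\theta_j\lambda-x_j\q(2\les j\les c).$$
The first equation gives $v(\rho)=v(\lambda)\ges v(\I_Z)$. The second gives $v(x_j)\ges v(\rho)$ for $2\les j\les c$. The same follows for $x_1$ from the definition of $\lambda$. This proves (i).
\sk
Put $r:=v(\rho)$, and choose $l\les c$ with $v(x_l)=r$. The forms $\ddd x_l/x_l$, $\ddd\xi_j$ ($2\les j\les c$) and $\ddd x_i$ ($i>c$) are a basis of $\Omega^1(\log E)$. So the hypothesis of (ii) makes the $\rho\zeta_i$ logarithmic. We have
$$\theta=(\theta f/f)\,\rho\dd_1+\sum_{i\ges 2}\theta(x_i)\zeta_i,\q\q v(\theta x_i)\ges r.$$
Hence $\rho\dd_1$ is logarithmic, and then so are all $\rho\dd_i$. Thus $v(\dd_ia)\ges v(a)-r$ for all $a$. If $a\in\OO_{X,Z}$ has order $m$, one of its derivatives of order $m$ is a unit, so $v(a)\les mr$. The opposite inequality follows from (i). Hence $v=r\cdot\ord_Z$, and $r=1$. The last assertion follows from (1.2.1). \qed
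\msn
{\bf 1.3.~Lattices.} Let $f$ be reduced again. For $\eta$ as above, put
$$\Rc_{\eta}:=\rho^p\Ft_p\cdot\OO_{\eta}\subset\C(X)\q\q(p\ges g).$$
By (1.1.2) this fractional ideal does not depend on $p$. It contains $\rho^p\Ft_p$ for every $p$.
\msn
{\bf Proposition.} {\it For $p\ges 0$ we have $\Ft_p=\{m\in M\mid\rho^pm\in\Rc_{\eta}\ \hbox{for all}\ \eta\}$.}
\msn
{\it Proof.} The ring $A:=\OO_X[s,sy_1,\dots,sy_n]$ is the Rees algebra of $\J$, and $R:=\bigoplus_p\Ft_ps^p$ is a finite faithful graded $A$-module. By (1.1.1) and (H2), the associated primes of $R/sR$ are the minimal primes of $sA$. The only one not containing $f$ is the irrelevant ideal $A_+$. The others are the points $\eta$.
\sk
No $\eta$ lies in the chart $\{s\ne 0\}$ of $Y$, since $v(\rho)>0$. So $f$ is a unit in $\OO_X[y_1,\dots,y_n]$, and $\Ft$ is exhaustive. Let $m$ belong to the right-hand side, and suppose $m\in\Ft_q$ with $q>p$. The class of $ms^q$ in $R/sR$ vanishes at $A_+$, since $f^jm\in\Ft_0$ for $j\gg0$. It vanishes at each $\eta$, since $\rho^qm\in\rho\Rc_{\eta}$. Hence it is zero, and $m\in\Ft_{q-1}$. We conclude by descending induction on $q$. \qed
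\ms
We will show that each condition of Theorem~1 is equivalent to the following local condition.
\msn
(R)\q{\it For every Jacobian valuation we have $v=\ord_Z$, and $\Rc_{\eta}=\{a\mid v(a)\ges e_Z\}$ for some integer $e_Z$.}
\ms
For $c=1$ this holds with $e_Z=0$, since $D$ is reduced. So we may assume $c\ges 2$.
\msn
{\bf 1.4.~Initial forms.} Assume that every Jacobian valuation with center $\eta$ is $v=\ord_Z$. Then $v(\rho)=1$, and the valuation ring $\OO_v$ is finite over $\OO_{\eta}$. Initial forms along $Z$ are homogeneous elements of $L:=k(x_1,\dots,x_c)$, and those of degree $0$ form the residue field $\kappa(v)$. Let $h$ be the initial form of $f$, of degree $d=d_Z$, and put $w_i:=h_i/h$. For $i\les c$, the operators $\dd_i$ and $y_i$ lower the order by at most one, and induce the $k$-linear operators $\dd_i$ and $w_i$. For $i>c$ they do not lower the order.
\sk
The residue of $\xi_i$ is $w_i/w_1$ for $i\les c$, and $w_1$ has degree $-1$. So the $w_i$ are algebraically independent over $k$. With $K:=k(w_1,\dots,w_c)$ we have
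$$L=K\otimes_{\kappa(\eta)}\kappa(v),\q\q\mu:=[L:K]=[\kappa(v):\kappa(\eta)].$$
Thus $\mu$ is the degree of the gradient map of $h$.
\sk
Put $e:=v(\Rc_{\eta})$. Let $U\subset L$ be the $K$-span of the residues of $\rho^{-e}\Rc_{\eta}$, and put
$$L':=\{a\in L\mid aU\subset U\}.$$
This is a field between $K$ and $L$. It contains the residue of any function that maps $\Rc_{\eta}$ into itself. If $L'=L$, then $U=L$, so that $\rho^{-e}\Rc_{\eta}+\rho\OO_v=\OO_v$. By Nakayama's lemma we get
$$L'=L\q\Longrightarrow\q\Rc_{\eta}=\{a\mid v(a)\ges e\}.
\leqno(1.4.1)$$
\msn
{\bf Lemma.} {\it The residues of the $\rho\,\zeta_i(\xi_j)$ with $2\les i,j\les c$ generate $\kappa(v)$ over $\kappa(\eta)$.}
\msn
{\it Proof.} In this proof we form $\rho,\xi_j,\zeta_i$ with $h$ in place of $f$. By (1.2.1) the residues in question are then the functions $\beta_{ij}:=\rho\,\zeta_i(\xi_j)$. Let $\kappa'$ be the field they generate over $\kappa(\eta)=k(\xi)$. We work with differentials of $L$ over $k(h)$. These have the two bases $(\ddd x_j)$ and $(\ddd\xi_j)$, with $2\les j\les c$, and the $\zeta_j$ are dual to the first. The field $\kappa'$ is algebraic over $k(\xi)$, hence stable by the $\dd/\dd\xi_j$. Euler's identity and $\ddd h=0$ give
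$$d\cdot\rho=x_1+\sum_{j\ges2}\xi_jx_j,\q\q d\cdot\ddd\rho=\sum_{j\ges 2}x_j\,\ddd\xi_j.
\leqno(1.4.2)$$
\sk
Assume $c\ges 3$. Inverting the matrix $(\beta_{ij})$, we can write $\ddd x_i=\rho\,\omega_i$, where the $\omega_i$ have coefficients in $\kappa'$ in the basis $(\ddd\xi_j)$. Then
$$(\ddd\rho/\rho)\wedge\omega_i=-\ddd\omega_i\q\q(2\les i\les c).$$
As $c-1\ges 2$, this linear system over $\kappa'$ determines $\ddd\rho/\rho$. By (1.4.2) all $x_i/\rho$ lie in $\kappa'$, and so $\kappa'=\kappa(v)$.
\sk
Assume $c=2$. We may extend $k$ to its algebraic closure. Put $\xi:=\xi_2$ and $z:=x_1/x_2$, and denote $\dd/\dd\xi$ by a prime. From (1.4.2) we get
$$\varphi:=\frac{\rho'}{\rho}=\frac{1}{z+\xi}=\frac{h_1(z,1)}{d\cdot h(z,1)},\q\q\frac1{\beta_{22}}=\frac{x_2'}{\rho}=d\,(\varphi'+\varphi^2).$$
Let $a$ be a root of $h(z,1)$, of multiplicity $m$. We have $m<d$, since $\xi$ is not constant. Near $z=a$ we have $\xi+a=(\frac dm-1)(z-a)+\cdots$. So $\xi$ is unramified there, $\varphi=(1-\frac md)(\xi+a)^{-1}+\cdots$, and $\varphi'+\varphi^2$ has a double pole. At the other points of the $z$-line $\PP^1$ over $\xi=-a$ the function $\varphi$ is regular, so $(\xi+a)\varphi'$ vanishes there. Thus $(\xi+a)^2/\beta_{22}$ separates the unramified point $z=a$ from the rest of its fiber. It follows that $k(\xi,\beta_{22})=k(z)$. \qed
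\bs\bs
\vbox{\centerline{\bf 2. Proof of Theorem~1}
\bsn
In this section we show that each of the conditions (a)--(f) is equivalent to (R).}
\msn
{\bf 2.1.~Each of (c), (d), (e), (f) implies (R).} We first show that each of (c), (d), (e) implies
$$\rho\,\zeta_i(\xi_j)\,\Rc_{\eta}\subset\Rc_{\eta}\q\q(i,j\ges 2).
\leqno(2.1.1)$$
\sk
Assume (c) or (e). Then $\nabla_i\Ft_{p-1}\subset\Ft_p$ for some $p\ges g+2$. Under (e) this holds because $\Ft_p$ consists of the $m\in\OO_X(pD)$ with $\ord_Zm\ges e_Z-p$ for the given $Z$. For $b\in y_1\Ft_{p-2}$, both $b$ and $\xi_jb$ lie in $\Ft_{p-1}$. So
$$(\dd_i\xi_j)\,b=\nabla_i(\xi_jb)-\xi_j\nabla_ib
\leqno(2.1.2)$$
lies in $\rho^{-p}\Rc_{\eta}$. These $b$ generate $\rho^{1-p}\Rc_{\eta}$, and (2.1.1) follows.
\sk
Assume (d). Then $F_p=\Ft_p$, since the family of \cite[Theorem 1.3]{DY} is constant. We have $V^{\al'}=V^{\al}$ for $0<\al-\al'\ll1$. By (H1), each element of $N_p$ then takes values in $\Ft_p$ at infinitely many $s$. So all its coefficients lie in $\Ft_p$. We look at the second highest coefficient, as Zhang does in \cite[Lemma 3.3]{Zh2}. For $u=(u_0s^{p-2}+u_1s^{p-3}+\cdots)f^s\in N_{p-2}$, the coefficient of $s^{p-1}$ in $\dd_l\dd_mu$ is
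$$y_ly_mu_1+y_l\dd_mu_0+y_m\dd_lu_0+(\dd_ly_m)u_0.$$
Contract this with the coefficients of $\zeta_i$ and $\zeta_j$, which lie in $\OO_{\eta}$. The first three terms disappear, and we get $\rho^{-1}\zeta_i(\xi_j)u_0\in\rho^{-p}\Rc_{\eta}$. The $u_0$ generate $\rho^{2-p}\Rc_{\eta}$, so (2.1.1) holds again.
\sk
By (2.1.1) the $\rho\,\zeta_i(\xi_j)$ are integral over $\OO_{\eta}$. The Lemma in (1.2) shows that every $v$ with center $\eta$ is $\ord_Z$. The Lemma in (1.4) gives $L'=L$, and (R) follows from (1.4.1).
\sk
Assume (f). Again $v=\ord_Z$ by (1.2). By (1.1.1), the maximal ideal of $\OO_{\eta}$ annihilates $\Rc_{\eta}/\rho\Rc_{\eta}$. So $x_i/\rho$ maps $\Rc_{\eta}$ into itself for $i\les c$. Hence $x_iw_1\in L'$, and $L'=L$.
\msn
{\bf 2.2.~Condition (b) implies (R).} Let $\Sigma$ be the infinite set of $p$ with $F_p=\Ft_p$. Let $v$ be a Jacobian valuation, and put $r:=v(\rho)$, $e:=v(\Rc_{\eta})$. Let $\theta$ be as in (1.2). If $m\in M$ and $v(m)<0$, then
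$$\sum_{i\les c}\theta(x_i)\nabla_im=\theta m-\al m\,\theta f/f$$
has value $v(m)$. So $v(\nabla_im)\les v(m)-r$ for some $i$. Hence the sequence $v(F_p)+pr$ is eventually non-increasing. It equals $e$ for large $p\in\Sigma$, hence for all large $p$. Take a large $p\in\Sigma$, and $b\in y_1\Ft_{p-1}$ with $v(b)=e-pr$. Then (2.1.2) gives $v(\rho\,\dd_i\xi_j)\ges 0$. So $v=\ord_Z$, and it remains to show that $L'=L$.
\sk
Let $T_p,T'_p\subset L$ be the $k$-spans of the initial forms of the elements of order $e-p$ in $\Ft_p$ and $F_p$ respectively. The operators $\nb_i:=\dd_i-\al w_i$ ($i\les c$) on $L$ commute. By (1.1.2) and (H3),
$$T_{p+1}=\sum_iw_iT_p,\q U=KT_p\q(p\ges g),\q\q T'_{p+1}=\sum_i\nb_iT'_p\q(p\gg0).$$
The spaces $T'_p/\nb_1T'_{p-1}$ for $p\gg 0$ form a finite graded module over $k[\nb_2,\dots,\nb_c]$. So
$$\dim_kT_p/\nb_1T'_{p-1}=O(p^{c-2})\q\q(p\in\Sigma,\ p\gg0).
\leqno(2.2.1)$$
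\sk
For $\tau\in K^c$ put $H_i(\tau):=\sum_j(\dd_iw_j)\tau_j\in L$. We claim that
$$H_i(\tau)/H_1(\tau)\in L'\q\hbox{whenever}\ H_1(\tau)\ne0.
\leqno(2.2.2)$$
Let $\D_K$ be the ring of $k$-linear differential operators on $K$. It is an Ore domain. After choosing $K$-bases, $\nb_i:U\to L$ is a matrix over $\D_K$ with $\mu$ rows and $a:=\dim_KU$ columns. It has order one, and its symbol at $\tau$ is multiplication by $H_i(\tau)$.
\sk
Suppose (2.2.2) fails for some $i$. Then the symbol of the block matrix $(\nb_1,\nb_i)$ has rank $>a$. A left $\D_K$-linear relation among rows gives one among their symbols, by taking terms of top order. So the block matrix has rank $>a$, whereas $\nb_1$ has rank $\les a$. Hence there is a differential operator $C:L\to K$ such that, on $U$,
$$C\nb_1=0,\q\q P:=C\nb_i\ne0.$$
For large $p\in\Sigma$ and $m\in T'_{p-1}$, both $\nb_1m$ and $\nb_im$ lie in $U$, and $P\nb_1m=C\nb_1\nb_im=0$. By (2.2.1) the rank of $P$ on $T_p$ is $O(p^{c-2})$.
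\sk
On the other hand, choose $b\in T_g$ such that $Q\mapsto P(Qb)$ is a nonzero operator on $K$. After clearing denominators, it sends a monomial $w^{\gamma}$ to $\sum_{\nu}c_{\nu}(\gamma)w^{\gamma+\nu}$, with finitely many nonzero polynomials $c_{\nu}$. Take the lexicographically largest $\nu$. The monomials with $c_{\nu}(\gamma)\ne0$ have linearly independent images. For large $p$, the polynomial $c_{\nu}$ is not identically zero on the hyperplane $|\gamma|=p-g$. So it vanishes at only $O(p^{c-2})$ of the $\binom{p-g+c-1}{c-1}$ exponents there. Thus the rank of $P$ on $T_p$ grows like $p^{c-1}$. This contradiction proves (2.2.2).
\sk
The matrix $(\dd_iw_j)$ is invertible, and $\sum_ix_iH_i(\tau)=-\sum_jw_j\tau_j$ by homogeneity. So the vectors $(H_i(\tau)/H_1(\tau))_i$ with $\sum_jw_j\tau_j=0$ span the hyperplane of $L^c$ orthogonal to $(x_i)$. By (2.2.2) this hyperplane is defined over $L'$. Hence $x_i/x_1\in L'$ for $i\les c$, and $L'=L$.
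\msn
{\bf 2.3.~The lower coefficients.} Condition (R) concerns only the top coefficients of $N_p$. We show that it controls all of them:
$${\rm(R)}\q\Longrightarrow\q N_p\subset\Ft_p[s]f^s\q(\forall\,p\ges0).
\leqno(2.3.1)$$
For $u\in M[s]f^s$, let $v(u)$ be the least value of a coefficient. By (1.3) we must show $v(N_p)\ges e-p$ for each $v=\ord_Z$, where $e=e_Z$. This is clear for $c=1$. Let $c\ges 2$, and localize at the generic point of $Z$. By (1.1.2) the minimum
$$e':=\min_p\,\bigl(v(N_p)+p\bigr)$$
exists. We must show $e'\ges e$.
\sk
Put $\Hc:=k(s)[x_1,\dots,x_c,h^{-1}]h^s$. A nonzero submodule over the Weyl algebra with coefficients in $k(s)$ contains some $h^{s+j}$. So $\Hc$ is simple, by Bernstein's functional equation. Write $k[\dd]:=k[\dd_1,\dots,\dd_c]$ and $\Hc':=k(s,\dd)\otimes_{k(s)[\dd]}\Hc$. On leading terms in $s$, the operator $\dd_i$ acts by $sw_i$. It follows that $\Hc\subset\Hc'$ and $\dim_{k(s,\dd)}\Hc'\ges[L:K]=\mu$.
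\sk
Let $\phi:N_p\to\Hc$ take the component of order $e'-p$. It annihilates $N_{p-1}+sN_{p-1}$, $\I_ZN_p$, and $\dd_iN_{p-1}$ for $i>c$. It commutes with $\dd_i$ for $i\les c$. Let $G$ be the localization of $\Gr^FM$ at the generic point of $T_Z^*X$. By (R) and (1.1.1), it is a vector space of dimension $\mu$ over the residue field $k(\dd)$. We get a nonzero linear map
$$\phi:k(s,\dd)\otimes_{k(\dd)}G\to\Hc'.
\leqno(2.3.2)$$
\sk
We claim that it is injective. Call a differential operator $P$ of order $q$ {\it admissible} if the restriction $\overline P\in k[\dd]$ of its symbol to $T_Z^*X$ is nonzero. An element $u\in N_p$ has class zero in $G$ if and only if
$$Pu\in N_{p+q-1}+sN_{p+q-1}\q\hbox{for some admissible}\ P.
\leqno(2.3.3)$$
This applies to $x_ju$ for any $u\in N_p$ and $j\les c$. Write $Px_ju=u'+su''$ accordingly. The components of order $e'-p-q+1$ give
$$\overline P\bigl(x_j\phi(u)\bigr)=\phi(u')+s\phi(u'').$$
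So the image of (2.3.2) is stable by the $x_j$. As $\Hc$ is simple, the image contains $\Hc$, and the map is surjective. By the dimension count it is injective.
\sk
Put $N_p^{(j)}:=\sum_{l\les j}s^lN_{p-j}$. We claim next that, for $u\in N_p$ and $j\ges0$,
$$v(u)\ges e'-p+j\q\Longrightarrow\q Pu\in N_{p+q}^{(j)}\ \hbox{for some admissible}\ P.
\leqno(2.3.4)$$
This is trivial for $j=0$. Assume it for $j$, and let $v(u)>e'-p+j$. Replacing $u$ by $Pu$ and $p$ by $p+q$, we may assume $u=\sum_{l\les j}s^lu_l$ with $u_l\in N_{p-j}$. Then $\sum_ls^l\phi(u_l)=0$. By injectivity each $u_l$ has class zero in $G$. Applying (2.3.3) to the $u_l$ with a common $P$, we get (2.3.4) for $j+1$.
\sk
Apply (2.3.4) to $u=f^{s+1}\in N_0$ and $j=d-e'\ges0$. The coefficient of $s^q$ in $Pu$ has initial form $h\overline P(w)\ne0$, so its order is $d-q$. It lies in $\Ft_{q-j}$, and hence $d-q\ges e-q+j$. This says $e'\ges e$, and (2.3.1) is proved.
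\msn
{\bf 2.4.~Condition (R) implies (a)--(f).} By (2.3.1) and (H1) we have $F_p\subset\Ft_p$. Moreover
$$V^{\al}\cap\Ft_p[s]f^s=\C[s]N_p.$$
Indeed, an element of the left-hand side of degree $q>p$ has the same leading term as some element of $s^{q-p}N_p$. By (2.3.1) the difference is again in the left-hand side, and we use induction on $q$. Now let $m\in\Ft_p$. There is a product $b(s)$ of factors $s+\gamma$ with $\gamma<\al$ such that $b(s)mf^s\in V^{\al}$. This element lies in $\C[s]N_p$, and evaluation at $s=-\al$ gives $m\in F_p$. So (a) holds, and with it (b) and (c).
\sk
Neither (R) nor $\Vt^{p+\al}$ changes when $\al$ is slightly decreased. So (d) holds. The Proposition in (1.3) gives (e). For (f), note that $v(ff_{ij})\ges 2d_Z-2=2v(\J)$ for every Rees valuation of $\J$. Also each $\Rc_{\eta}/\rho\Rc_{\eta}$ is annihilated by the maximal ideal of $\OO_{\eta}$, and $\Gr^FM$ has length one along the zero section. Since $\Gr^FM$ has no embedded primes, its annihilator is radical.
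\sk
Finally (a) implies (c), which implies (R) by (2.1). Theorem~1 is proved.
\bs\bs
\vbox{\centerline{\bf 3. Proof of Theorem~2}
\bsn
In this section we let $\al$ vary, and compare the lattices with the monodromy.}
\msn
{\bf 3.1.~Multiplicities.} Write $R^{\al}$ and $\Rc^{\al}_{\eta}$ to show the dependence on $\al$. Since $V^{\al+1}=tV^{\al}$, their definitions extend to all $\al>0$, with $\Rc_{\eta}^{\al+1}=f\Rc_{\eta}^{\al}$. The nearby cycles correspond to $\bigoplus_{0<\al\les 1}\Gr_V^{\al}$, and $\Gr^F\Gr_V^{\al}=R^{\al}/R^{\al+\ep}$ for $0<\ep\ll1$. So the components of the characteristic cycle correspond to the points $\eta$, and we recover the known formula (see \cite{Gi})
$$m_Z={\rm length}\,(\Rc_{\eta}^{\ep}/f\Rc_{\eta}^{\ep})=\sum_v\,[\kappa(v):\kappa(\eta)]\,v(f).
\leqno(3.1.1)$$
The sum is over the Jacobian valuations with center $\eta$. As $v(f)\ges d_Z\,v(\I_Z)$, we have $m_Z\ges d_Z$.
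\sk
Assume $m_Z=d_Z$. Then there is only one $v$, and it has $\kappa(v)=\kappa(\eta)$, $v(f)=d_Z$, and $v(\rho)=v(\I_Z)=1$. So $\OO_{\eta}=\OO_v$ by Nakayama's lemma. Moreover the center of $v$ on the blow-up along $Z$ is not contained in the strict transform of $D$. Over the generic point of $Z$ and outside this strict transform, $\J$ is invertible by Euler's identity. So that center dominates $\eta$, and must be the exceptional divisor. Thus $v=\ord_Z$. If $m_Z=d_Z$ for all $Z$, then (R) therefore holds for all $\al$. This proves one implication of Theorem~2.
\sk
Assume from now on that (R) holds for all $\al$. Fix $Z$ with $c\ges2$. By (3.1.1) we have $m_Z=\mu d$, and we must show $\mu=1$. We restrict $f$ to a normal slice $(\C^c,0)$ at a general point of $Z$. Its initial form $h$ is now a complex polynomial, whose gradient map $\pi:\PP^{c-1}\dashrightarrow\PP^{c-1}$ has degree $\mu$.
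\sk
By (f) we have $|ff_{ij}|\les C(|f|+\sum_l|f_l|)^2$ near the origin. The function $f$ and its derivatives along $Z$ vanish to order $d$ on the slice. Replacing $x$ by $ax$ and letting $a\to0$, we get
$$|hh_{ij}|\les C'\,|\ddd h|^2\q\hbox{on}\ \C^c.
\leqno(3.1.2)$$
\msn
{\bf 3.2.~Ramification of the gradient map.} We need the following.
\msn
{\bf Lemma.} {\it If $\mu>1$, there are a point $x^0$ with $h(x^0)\ne0$ and a linear form $\ell_0$ whose restriction to $\{h=h(x^0)\}$ has an isolated degenerate critical point at $x^0$.}
\msn
{\it Proof.} By purity of the branch locus, and since $\PP^{c-1}$ is simply connected, the normalized graph of $\pi$ contains a prime divisor $E$ which is mapped onto a divisor, with ramification.
\sk
Suppose $E$ lies over $\{h=0\}$. On an affine chart, the graph of $\pi$ is the blow-up considered in (1.2) for the dehomogenization of $h$. By (3.1.2) and the Lemma in (1.2), the valuation of $E$ is the order along a subvariety $W\subset\PP^{c-1}$, and the image of $E$ is the dual variety $W^{\vee}$. Let $z$ be a general point of the cone over $W$, and $z'$ a general vector. Then $h(z+\ep z')=a\ep^m+\cdots$ with $a\ne0$. Here $m<d$, since otherwise $\{h=0\}$ would be a cone with vertex $z$, and $\pi$ would not be dominant. The image of this arc by $\pi$ is $\xi(\ep):=\ep^{1-m}\ddd h(z+\ep z')$. By Euler's identity,
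$$\langle\xi(\ep),z\rangle=(d-m)a\ep+\cdots.$$
By biduality, $z^{\perp}$ is the tangent hyperplane of $W^{\vee}$ at its general point $\xi(0)$. So the image arc is transversal to $W^{\vee}$. This contradicts the ramification along $E$.
\sk
Hence a general point $x^0$ of $E$ has $h(x^0)\ne0$, and $\pi$ is quasi-finite but not \'etale there. Take $\ell_0:=\ddd h(x^0)$. Its critical scheme on the level set is locally isomorphic to the fiber of $\pi$. \qed
\msn
{\bf 3.3.~An equation for the monodromy.} By (R) we have $\Rc_{\eta}^{\al+\ep}=\rho^{m(\al)}\Rc_{\eta}^{\al}$ for integers $m(\al)\ges0$, and $\sum_{0<\al\les1}m(\al)=v(f)=d$. The powers of $N=s+\al$ on $\Gr_V^{\al}$ are strict for the Hodge filtration, since $N$ comes from a morphism of mixed Hodge modules \cite{Sa2}. So the image of $N^{m(\al)}$ has graded module $s^{m(\al)}(R^{\al}/R^{\al+\ep})$, which vanishes at $\eta$.
\sk
The Morse group along $Z$ is an exact functor on perverse sheaves, and its dimension is the multiplicity of $T_Z^*X$ in the characteristic cycle. It follows that {\it the monodromy on the Morse group of $\psi_f\C_X[n-1]$ along $Z$ satisfies a monic equation of degree $d$.}
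\msn
{\bf 3.4.~End of the proof.} We use L\^e's carrousel \cite{Le}, see also \cite{Ma}. Let $\ell$ be a generic linear form on the slice, $B$ a small ball, and
$$X_t:=B\cap f^{-1}(t)\cap\{|\ell|\les\ep\}\q\q(0<|t|\ll\ep\ll1).$$
The map $\ell$ from $X_t$ to the disk is a fibration outside its critical values. Its critical points are the points of the polar curve, and they are nondegenerate. The Morse group is dual to
$$\Psi:=H_{c-1}\bigl(X_t,\,X_t\cap\ell^{-1}(\ep);\,\C\bigr),$$
which has a basis of Lefschetz thimbles, one for each critical point. So there are $m_Z=\mu d$ critical points. By (3.3), the monodromy $T$ of $\Psi$ around $t=0$ satisfies a monic equation of degree $d$.
\sk
Let $x^{(1)},\dots,x^{(\mu)}$ be the points of $\pi^{-1}(\ell)$, normalized by $\ell(x^{(i)})=1$, and put $c_i:=h(x^{(i)})\ne0$. Apply the implicit function theorem to $a^{-d}f(ax)$. It gives a smooth branch of the polar curve tangent to each $x^{(i)}$, on which $f=c_i\ell^d+\cdots$. Each branch carries $d$ critical points, so there are no others. The critical values are asymptotic to the $d$th roots of the $t/c_i$.
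\sk
The number $c_i$ is a critical value of $h/\ell^d$. So the differential of $\log c_i$ as a function of $\ell$ is $-d\cdot x^{(i)}$, and $c_i/c_j$ is not constant for $i\ne j$. For a dense set of $\ell$, the $c_i$ thus have distinct arguments. We take such an $\ell$.
\sk
List all real determinations of the arguments of the critical values as an increasing sequence $(\theta_j)_{j\in\Z}$. Then $\theta_{j+\mu d}=\theta_j+2\pi$, and $\theta_{j+\mu}-\theta_j$ is close to $2\pi/d$. Consider the path that starts at $\ep$, turns through the angle $\theta_j$ along the boundary, and goes radially to the critical value. Let $\Delta_j\in\Psi$ be its thimble, and $\delta_j:=\dd\Delta_j$ its vanishing cycle. Any $\mu d$ consecutive thimbles form a basis of $\Psi$.
\sk
When $t$ turns once, the arguments stay distinct and $\theta_j$ moves to $\theta_{j+\mu}$. Hence $T\Delta_j=\pm\Delta_{j+\mu}$. The equation of degree $d$ now gives
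$$\Delta_{j+\mu d}\in\sum_{l=0}^{d-1}\C\,\Delta_{j+\mu l}.
\leqno(3.4.1)$$
By the Picard--Lefschetz formula, $\Delta_{j+\mu d}$ is obtained from $\pm\Delta_j$ by applying in turn the transformations
$$\Delta\mapsto\Delta\pm\langle\dd\Delta,\delta_i\rangle\Delta_i\q\q(i=j+1,\dots,j+\mu d-1).$$
If $i$ is the first of these indices with $\langle\delta_j,\delta_i\rangle\ne0$, then $\Delta_i$ occurs in the result with a nonzero coefficient. So (3.4.1) implies
$$\langle\delta_j,\delta_i\rangle=0\q\q(0<i-j<\mu).$$
In a sector of angle $\pi/d$ the cycles $\delta_j$ are thus mutually orthogonal. The monodromy along loops in the sector then preserves each of them up to sign. Hence {\it vanishing cycles of two different critical values are orthogonal, for any paths from a common base point inside such a sector.}
\sk
Suppose $\mu>1$. Take $x^0,\ell_0$ as in (3.2), scaled so that $\ell_0(x^0)=1$. Choose $\ell$ close to $\ell_0$, and then $t=a^dh(x^0)$ with $a>0$ small. Near $x^0$, the function $\ell$ on $a^{-1}X_t$ is a morsification of the degenerate critical point of $\ell_0$, with critical values close to $1$. Its Dynkin diagram has at least two vertices. It is connected, by the theorem of Gabrielov and Lazzeri, see \cite{AGV}. This contradicts the orthogonality. So $\mu=1$, and Theorem~2 is proved.
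\bs\bs
\vbox{\centerline{\bf 4. Isolated singularities and examples}
\bsn
In this section we prove Theorem~3 and Corollary~2, and discuss the low levels.}
\msn
{\bf 4.1.~Proof of Theorem~3.} Let $\mm$ be the ideal of the singular point, with $\mm^j:=\OO_X$ for $j\les0$. If (R) holds, the $\mm$-adic order is the only Rees valuation of $\J$. Then $\J$ has integral closure $\mm^{d-1}$, so the partial derivatives of $h$ have no common projective zero. Thus the singularity is ordinary, and we assume this from now on. If $d=2$, then $\J=\mm$, and (R) is clear. Let $d\ges3$.
\sk
Let $\Omega:=\OO_{X,0}/(\dd f)$ be the Milnor algebra. Its $\mm$-adic graded pieces are nonzero exactly in the degrees from $0$ to $\sigma:=n(d-2)$, and $\sigma\ges d-1$. We have $\alt_D=n/d$. By \cite[Proposition 1.4 and 1.6]{JKSY}, the image of $\Vt^{p+\al}\OO_X$ in $\Omega$ is
$$\mm^{b_p}\Omega,\q\q b_p:=pd+\lceil d\al\rceil-n.$$
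\sk
Assume (e). Then $\Vt^{p+\al}\OO_X=\mm^{a_p}$ with $a_p=p(d-1)+e$, and $\mm^{a_p}\Omega=\mm^{b_p}\Omega$ for all $p\ges0$. Let $q\ges0$ be the least index with $b_q\ges1$. If $q=0$, then $a_0=b_0\les d-2$. If $q>0$, then $a_{q-1}\les0$. In both cases $a_q\les d-1\les\sigma$, and so $a_q=b_q=:l$. Now $a_{q+1}=l+d-1$ differs from $b_{q+1}=l+d$, so both exceed $\sigma$. Thus
$$(n-1)(d-2)\les l\les d-1.
\leqno(4.1.1)$$
The solutions, with the values of $q$ and $\lceil d\al\rceil$ given by $l=b_q$, are as follows.
$$\begin{array}{llll}
n=2,&l=d-2,&q=0,&\lceil d\al\rceil=d;\\
n=2,&l=d-1,&q=1,&\lceil d\al\rceil=1;\\
n=d=3,\q&l=2,&q=1,\q&\lceil 3\al\rceil=2.
\end{array}$$
These are the cases (ii) and (iii).
\sk
Conversely, in these cases $g\les q$ and $q+\al\les\alt_D+1$. The second inequality gives $(\dd f)\subset\Vt^{q+\al}\OO_X$, so that $\Vt^{q+\al}\OO_X=\mm^l+(\dd f)=\mm^l$ at the singular point. Since $l+d-1>\sigma$, we have $\J\mm^j=\mm^{j+d-1}$ for $j\ges l$. By (1.1.2) we get
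$$\Vt^{p+\al}\OO_X=\mm^{l+(p-q)(d-1)}\q\q(p\ges q).$$
For $p<q$ both sides are $\OO_X$. So (e) holds, and Theorem~3 is proved.
\msn
{\bf 4.2.~Proof of Corollary~2.} We verify (f) for $\al=1$ and $f=\prod_a\ell_a$, with $\ell_a$ affine linear. Let $\gamma(t)$ be an arc with $\gamma(0)\in D$, not contained in $D$. Let $r$ be the largest order of the $\ell_a$ along $\gamma$, attained by $m$ of them. Let $z$ be the coefficient vector of $t^r$ in $\gamma$. Along $\gamma$ we have
$$\sum_iz_iy_i=\sum_a\ddd\ell_a(z)/\ell_a=mt^{-r}+\cdots.$$
So some $y_i$ has order $\les-r$, whereas $f_{ij}/f=y_iy_j+\dd_iy_j$ has order $\ges-2r$. By the valuative criterion, the $ff_{ij}$ are integral over $\J^2$.
\sk
By partial fractions, $\OO_X(*D)$ is the sum of the $\OO_X(*D')$ over the subarrangements $D'$ with linearly independent normals. The inclusions and their sum are morphisms of mixed Hodge modules, hence strict. So $\Gr^F\OO_X(*D)$ is the sum of the submodules $\Gr^F\OO_X(*D')$, and its annihilator is the intersection of theirs. For $D'=\{x_1\cdots x_j=0\}$ the annihilator is generated by the symbols of $x_i\dd_i$ ($i\les j$) and $\dd_i$ ($i>j$), and it is radical. This proves (f).
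\msn
{\bf 4.3.~Remarks.} (i) Theorem~2 applies to the generic determinant. A normal slice at a matrix of corank $r$ is the determinant of size $r$, and the polar curve of the trace is the line of scalar matrices. For this divisor an expression of the Hodge ideals by symbolic powers, as in (e), was found by Perlman and Raicu \cite{PR}. See \cite{LY} for other semi-invariants.
\ms
(ii) The criterion of \cite{Zh2} needs weighted homogeneity. Let $f=x^5+x^2y^2+y^5$, whose spectral numbers range from $\frac12$ to $\frac32$, and let $\al$ be slightly larger than $\frac12$. At the origin we have $\Vt^{\al}\OO_X=\mm$ and $\Vt^{1+\al}\OO_X\subset(\dd f)$. But $I_1(\al D)$ contains $f-\al xf_x$, and $f\notin(\dd f)$. So $(2)_1$ fails.
\ms
(iii) Some lower bound on $p$ is needed in (c), (d) and Corollary~1. If $p+\al\les\alt_D+1$, both sides of $(2)_p$ contain $f$, so they are equal by (1). For an $A_2$ singularity and $\al=1$, this covers all $p\les(n-1)/2$, although (a) fails by Theorem~3. So a bound that depends only on $n$ must grow at least like $n/2$. For $n=2$ and $\al=1$ our bound $p\ges2$ is optimal, since the cusp satisfies $(2)_0$ and $(2)_1$, see \cite[Example 5.3]{Zh2}. For general singularities we know neither the optimal bound, nor a criterion for a single equality $(2)_p$ with $\alt_D+1-\al<p<g+2$.

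\end{document}
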